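\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bt}{\ensuremath{BT_2^h(k)}}
\newcommand{\ft}{\ensuremath{FT_2^h(k)}}

\title{Live Nodes and Thrifty Branching Programs\\ for Tree Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cook, McKenzie, Wehr, Braverman and Santhanam proved that a deterministic
thrifty branching program needs at least $k^h$ states to solve the tree
evaluation problem for binary trees of height $h$ with values in
$\{1,\ldots,k\}$. We give a self-contained proof in three short steps,
valid for all $h,k\ge 2$. It uses no pebbling bound and no encoding of
inputs. A comparison of two inputs shows that certain subcubes are
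disjoint, and the theorem follows by adding up their sizes. With one
further induction the method shows that the least possible number of
nonfinal states is exactly $(k+1)^h-k$.
\end{abstract}

\section{Introduction}

The \emph{tree evaluation problem} was put forward by Cook, McKenzie, Wehr,
Braverman and Santhanam \cite{CMWBS} as a candidate for separating
logarithmic space from polynomial time. Each leaf of a complete binary tree
of height $h$ carries a number in $[k]=\{1,\ldots,k\}$, and each internal
node carries the table of a function $[k]^2\to[k]$. Values propagate upward,
and we ask for the value of the root.

Depth-first evaluation stores at most $h$ values at a time, so for fixed $h$
it gives a branching program with $O(k^h)$ states. This program is
\emph{thrifty}: it looks up a node's table only at the true values of the
node's children. The main lower bound of \cite{CMWBS} (the first theorem of
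Section 5.3 in the arXiv version) says that every deterministic thrifty
program needs at least $k^h$ states, even to decide whether the root has
value 1.

The reason is easy to state. If a program is going to query the parent of a
node before it next queries the node itself, then in some sense it must
already hold that node's value. We call such a node \emph{live}. Every
computation passes through a state with $h$ live nodes. The difficulty is
that different inputs may have different live nodes at the same state, so we
cannot simply read $h$ values off the state.

Earlier proofs handle this by encoding each input and running a decoder
along its computation. We observe instead that \emph{two inputs which meet
at a state must differ at a node that is live for neither of them}. So if we
free the live coordinates of each input passing through a given state, we
obtain pairwise disjoint subcubes. Only a $k^{-h}$ fraction of the inputs
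can therefore have $h$ live nodes there.

\subsection{Summary of Contributions}

\begin{itemize}
\item We prove the $k^h$ bound for all $h,k\ge2$, under the original
hypotheses (Theorem~\ref{t:main}). The proof uses only the definitions, and
it applies to trees of any degree.

\item We show that the depth-first program is optimal among deterministic
thrifty programs to the last state (Theorem~\ref{t:exact}). This supplement
is not needed for Theorem~\ref{t:main}.
\end{itemize}

\subsection{Relation to previous work}

A bound of $k^h/2$ for large $k$ appeared in \cite{BCMSW}. The proof of the
bound $k^h$ in \cite{CMWBS} is due to Wehr \cite{W10}, who later extended it
to dags \cite{W11}. Komarath and Sarma \cite{KS} recast it in terms of the
entropy method. The simplest earlier proof that we know is Liu's
\cite[Section 3]{Liu}, which has four parts:
\begin{enumerate}
\item show that children are queried before their parents;
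\item select a critical state for every node, and turn the computation into
a black pebbling;
\item invoke the lower bound of $h$ pebbles for the tree;
\item give each input a tag listing node values in order of first use, and
prove by induction along the computation that the tag determines the input.
\end{enumerate}
Here Lemma~\ref{l:sep} replaces part 4, and part 1 is a special case of the
same lemma. Parts 2 and 3 are replaced by Lemma~\ref{l:many}, which grows a
set of live nodes one at a time and stops at size $h$.

Several ingredients are borrowed. Our live nodes are Liu's \emph{learned}
nodes, and the same property of pebbled nodes is used in \cite{CMWBS,W10}.
The word ``live'' comes from register allocation. The backward step in
Lemma~\ref{l:many}, which trades a node for its children, is the step used
to define pebble configurations in \cite{CMWBS,W10}. Using one input for
each vector of node values follows \cite{W11,KS}. Adding up the sizes of
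disjoint subcubes is a familiar proof of Kraft's inequality, and a similar
weighted count occurs in the Satisfiability Coding Lemma \cite{PPZ}. Our
contribution is Lemma~\ref{l:sep} and the shorter route that it opens.

The upper bound in Theorem~\ref{t:exact} is from \cite{W10}. Wehr \cite{W12}
proved the matching lower bound for programs that are both thrifty and
read-once. We have not found it in the literature without the read-once
assumption. Some restriction is necessary, since Cook and Mertz \cite{CM}
have given unrestricted programs of size $k^{O(h/\log h)}+2^{O(h)}$.

\subsection{Organization}

Section~\ref{s:prelim} gives the definitions. Section~\ref{s:main} contains
the whole proof of the $k^h$ bound, and Section~\ref{s:exact} sharpens it to
an exact count.

\section{Preliminaries}\label{s:prelim}

As in \cite{CMWBS}, we assume $h,k\ge2$ and write $T_2^h$ for the complete
binary tree with $h$ levels. Its $N=2^h-1$ nodes are numbered so that the
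root is $1$ and an internal node $i$ has children $2i$ and $2i+1$.

\begin{defn}[Tree evaluation]
An instance gives a value $v_i\in[k]$ for each leaf $i$ and a function
$f_i:[k]^2\to[k]$ for each internal node $i$. The value of an internal node
is $v_i=f_i(v_{2i},v_{2i+1})$. The problem \ft\ asks for $v_1$, and \bt\
asks whether $v_1=1$.
\end{defn}

\begin{defn}[Thrifty programs]
A \emph{deterministic $k$-way branching program} is a finite directed
multigraph of \emph{states}, one of which is the start state. Final states
are labelled with outputs. Every other state \emph{queries a node} $i$: it
reads $v_i$ if $i$ is a leaf, and one fixed entry $f_i(a,b)$ otherwise. It
has one outgoing edge for each of the $k$ possible answers. The
\emph{computation} on an instance is the path that the instance follows from
the start state. The program \emph{solves} a problem if every computation
ends in a final state with the correct output. It is \emph{thrifty} if
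$(a,b)=(v_{2i},v_{2i+1})$ whenever a computation reads $f_i(a,b)$.
\end{defn}

Cycles are allowed, and a node may be queried any number of times. However,
a deterministic computation that halts cannot repeat a state, so the states
it visits are linearly ordered by time.

\section{The Thrifty Lower Bound}\label{s:main}

\begin{theorem}[\cite{CMWBS,W10}]\label{t:main}
For all $h,k\ge2$, a deterministic thrifty branching program that solves
\bt\ or \ft\ has at least $k^h$ states.
\end{theorem}

Fix such a program. We run it only on instances whose functions are
constant. Thus an \emph{input} is a vector $x\in[k]^N$, node $i$ has value
$x_i$, and every query to node $i$ is answered by $x_i$. Thriftiness gives:
\begin{equation}\label{e:thrift}
\text{two inputs that visit the same state querying the parent of $j$ agree
at $j$.}
\end{equation}

\begin{defn}[Live node]
Let $x$ visit the state $q$. A non-root node $j$ is \emph{live at $q$ for
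$x$} if the part of the computation beginning with $q$ contains a query to
the parent of $j$ with no query to $j$ before it. The root is never live.
\end{defn}

\begin{lemma}\label{l:sep}
If distinct inputs $x$ and $x'$ both visit $q$, then they differ at some
node that is live at $q$ for neither of them.
\end{lemma}

\begin{proof}
Follow the two computations from $q$. They coincide until they reach either
a state querying a node at which $x$ and $x'$ differ, or a final state. In
the first case let $j$ be that node, and in the second let $j$ be any node
at which they differ. By (\ref{e:thrift}), no state of this common segment
queries the parent of $j$. The segment ends by querying $j$ or by halting,
so $j$ is live at $q$ for neither input.
\end{proof}

In particular \emph{no node $j$ is live at the start state}: apply the lemma
to two inputs that differ only at $j$.

\begin{lemma}\label{l:many}
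Every input $x$ visits a state at which at least $h$ nodes are live for $x$.
\end{lemma}

\begin{proof}
For $r=2,\ldots,h$ we find a state $q$ visited by $x$ and a set $S$ of $r$
nodes live at $q$, all in the top $r$ levels and none an ancestor of
another.

The computation queries the root, since otherwise we could change the
correct output by changing $x_1$, without affecting the computation. For
$r=2$, let $q$ be a state making this query and let $S=\{2,3\}$.

Now suppose we have $q$ and $S$ for some $r<h$. The nodes of $S$ are live at
$q$ but not at the start state, so they are queried before $q$. Let $p$ be
the last state before $q$ that queries a node of $S$, and let $i$ be that
node. By the choice of $p$, the other nodes of $S$ are live at $p$. Since
$r<h$, the node $i$ is internal. Its two children are live at $p$, and they
are not in $S$. Replacing $q$ by $p$, and $i$ by its children, gives the
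claim for $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $x$ visits $q$, define the subcube
\[
 C(x,q)=\{\,y\in[k]^N : y_j=x_j \text{ for every $j$ not live at $q$ for $x$}\,\}.
\]
By Lemma~\ref{l:sep}, the subcubes at a fixed state $q$ are pairwise
disjoint, so at most $k^{N-h}$ of them have size $k^h$ or more. By
Lemma~\ref{l:many}, each of the $k^N$ inputs has such a subcube at some
state. Hence there are at least $k^N/k^{N-h}=k^h$ states.
\end{proof}

\begin{remark}
For trees of degree $d\ge2$ only the size of $S$ changes. It starts at $d$
and grows by $d-1$ in each of the $h-2$ steps. The resulting bound is
$k^{(d-1)h-d+2}$, which for fixed $d$ and $h$ matches the upper bound of
\cite{CMWBS} to within a constant factor.
\end{remark}

\section{The Exact Number of States}\label{s:exact}

So far we have counted one subcube for each input. Counting the subcubes at
all the states it visits gives an exact result.

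\begin{theorem}\label{t:exact}
For all $h,k\ge2$, the least number of nonfinal states in a deterministic
thrifty branching program that solves \bt\ is $(k+1)^h-k$. The same holds
for \ft.
\end{theorem}

\begin{proof}
Put $w_r=(k+1)^r-k$, so that $w_1=1$ and $w_r=(k+1)w_{r-1}+k^2$.

For the upper bound \cite{W10}, evaluate a leaf with one state. To evaluate
a tree of height $r\ge2$, use one copy of the program for its left subtree,
then $k$ copies of the program for its right subtree (one for each value of
the left child), and then $k^2$ states that query its root. For $r=h$ this
is a thrifty program with $w_h$ nonfinal states, and its last edges can be
directed to the outputs of either problem.

For the lower bound, suppose the program has $s$ nonfinal states. The
subcubes at each state are disjoint, so
\[
 \sum_{x\in[k]^N}\ \sum_{\text{nonfinal $q$ visited by $x$}} |C(x,q)|
 \ \le\ s\,k^N .
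\]
It therefore suffices to show that each inner sum is at least $w_h$.

Fix $x$, and write $p<q$ if $x$ visits $p$ before $q$. Let $q_1$ be a state
of the computation that queries the root. Working down the tree, for a node
$j$ with parent $i$ let $q_j$ be the last state before $q_i$ that queries
$j$. (These are critical states in the sense of \cite{CMWBS}.) The state
$q_j$ exists because $j$ is live at $q_i$ but not at the start state. The
states $q_j$ are distinct, and they increase along every path toward the
root. Moreover, when $i$ is the parent of $j$,
\begin{equation}\label{e:interval}
 \text{$j$ is live at every state $q$ with $q_j<q\le q_i$.}
\end{equation}

Let $T_u$ be the subtree rooted at $u$, let $\ell_u(q)$ be the number of
proper descendants of $u$ that are live at $q$, and put
\[
 W(u)=\sum_{j\in T_u}k^{\ell_u(q_j)} .
\]
Since $|C(x,q)|=k^{\ell_1(q)}$, the inner sum above is at least $W(1)$. We
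show by induction on $r$ that $W(u)\ge w_r$ whenever $T_u$ has height $r$.

For a leaf, $W(u)=1$. For an internal node $u$, choose $m\in T_u$ with $q_m$
earliest. Then $m\ne u$. Name the children of $u$ as $a$ and $b$ so that
$m\in T_a$. The terms of $W(u)$ are of three kinds.
\begin{itemize}
\item If $j\in T_a$, then $\ell_u(q_j)\ge\ell_a(q_j)$.
\item If $j\in T_b$, then $q_m<q_j<q_u$. The intervals in
(\ref{e:interval}) along the path from $m$ to $u$ cover this range, so some
node of $T_a$ is live at $q_j$. Hence $\ell_u(q_j)\ge\ell_b(q_j)+1$.
\item If $j=u$, then $a$ and $b$ are live at $q_j$, so $\ell_u(q_j)\ge2$.
\end{itemize}
Thus $W(u)\ge W(a)+kW(b)+k^2\ge(k+1)w_{r-1}+k^2=w_r$.
\end{proof}

\section{Conclusion}

The $k^h$ bound rests on two facts. Inputs that meet at a state differ at a
node live for neither, and every computation has $h$ live nodes at some
point. Counting more of the same subcubes shows that the smallest
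deterministic thrifty program for \ft\ has exactly $(k+1)^h$ states,
including its $k$ final states. The authors of \cite{CMWBS} asked whether
this number could ever be beaten. Any deterministic program that beats it,
even by one state, must make a non-thrifty query.

Our argument does not address the nondeterministic question raised in
\cite{CMWBS}, namely whether thrifty programs for \bt\ require
$\Omega(k^{h/2+1})$ states for every $h$. Lemma~\ref{l:sep} depends on
determinism, since two nondeterministic computations may part without
reading a node at which their inputs differ. It would be interesting to find
a substitute for the lemma in that setting.

\end{document}
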